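\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}~}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\def\Zset{{\mathbb Z}}
\def\Lscr{\mathcal{L}}
\def\Cscr{\mathcal{C}}
\def\Kup{K^{\uparrow}}
\def\Klow{K^{\downarrow}}
\def\zero{{\bf 0}}
\def\bw{{\bf w}}
\def\eps{\varepsilon}

\begin{document}

\begin{center}
{\large\bf Assembling crystals of all finite types}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} {\small
A regular crystal can be glued from its subcrystals with colors in a set $I$ and
those with colors in a set $J$, once it is known how these overlap. Danilov,
Karzanov and Koshevoy found the gluing rule for type $A_n$,
$I=\{1,\ldots,n-1\}$ and $J=\{2,\ldots,n\}$.

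We first prove a rule of the same shape for every finite type and every pair
$I,J$.

Then, for types A,\,B,\,C,\,D with $J=\{2,\ldots,n\}$ and arbitrary $I$, we turn
the rule into closed shortest-path formulas and solve the resulting equations.
This describes all components of the intersection of two given subcrystals, and
decides in polynomial time whether the intersection is nonempty. In type A a
nonempty intersection has a vertex of greatest weight. In types B and C it may
consist of two components whose highest weights are incomparable and arbitrarily
far apart.}
\end{quote}

%---------------------------------------------------------------
\section{Introduction} \label{sec:intr}

A \emph{crystal}, in the sense of Kashiwara~\cite{Kas95}, is a directed graph
with edges colored $1,\ldots,n$ that encodes a representation of a quantized
enveloping algebra. For a fixed Cartan matrix of finite type, the connected
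regular crystals $K=K(c)$ are indexed by the tuples $c\in\Zset_+^n$. A
\emph{subcrystal with colors $I$} is a connected component of the graph formed
by the vertices of $K$ and the edges whose colors belong to $I$. It is again a
regular crystal.

Fix two sets of colors $I,J$. As in~\cite{ABC}, the subcrystals with colors $I$,
$J$ and $I\cap J$ are called \emph{upper}, \emph{lower} and \emph{middle}. A
middle subcrystal has two addresses: one names the upper subcrystal containing
it and its place there, and the other does the same for the lower subcrystal.
Let $\zeta$ be the map sending the first address to the second. This map
determines the intersection of any upper subcrystal with any lower one. When
$I\cup J$ contains all colors, it also tells how to assemble $K$ from crystals
with fewer colors.

Danilov, Karzanov and Koshevoy \cite[Th.~3.1]{ABC} (see also~\cite{Ass}) computed
$\zeta$ for type $A_n$, $I=\{1,\ldots,n-1\}$ and $J=\{2,\ldots,n\}$. Their upper
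and lower subcrystals are labeled by \emph{loci} $a,b$ in the box $0\le a,b\le
c$, and the two places of a middle subcrystal by \emph{deviations}
$\Delta,\nabla$. The answer is
\begin{equation} \label{eq:DKK}
 b_i=a_i+\Delta_i^++\Delta_{i-1}^-,\qquad \nabla_{i+1}=-\Delta_i,
\end{equation}
where $\rho^+:=\max\{\rho,0\}$, $\rho^-:=\min\{\rho,0\}$ and
$\Delta_0=\Delta_n:=0$. Their proof needs a \emph{principal lattice} meeting every
upper and every lower subcrystal exactly once~\cite{cross}, and they observe that
this property is lost in types B and C.

More is known from other directions. In Gelfand--Tsetlin coordinates,
(\ref{eq:DKK}) is a piecewise linear Bender--Knuth move~\cite{KB}. Its type A
relatives include tropical row insertion~\cite{NY} and the octahedron
recurrence~\cite{HK}. In any finite type, $\zeta$ is a change of Lusztig's
parametrization, so its value at a given point can be found by a sequence of
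braid moves, or with the trail formulas of Berenstein and Zelevinsky~\cite{BZ}.
These methods do not solve the inverse problem: given $a$ and $b$, do the two
subcrystals meet, and along which middle subcrystals? In type A the first
question has a counterpart for totally positive tropical flags. There it is
answered for consecutive ranks by Boretsky, Eur and Williams~\cite{BEW}, and for
the two extreme ranks, which is the situation of~(\ref{eq:DKK}), by
Olarte~\cite{Ol}. We know of no published solution in types B, C, D.

We obtain the following results.
\smallskip

(R1) The rule~(\ref{eq:DKK}) extends to \emph{all finite types and all sets
$I,J$} (Theorem~\ref{tm:main}). The relation $\nabla=-\Delta$ survives unchanged,
and $b$ is reached by making $\Delta_1^+,\Delta_2^+,\ldots$ steps along prescribed
colors in an auxiliary regular crystal with colors $J$. The proof is short. Its
main input is Saito's formula for crystal reflections~\cite{Sai}, and the rule
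can be viewed as a tropical counterpart of the action of a unipotent group on a
geometric crystal~\cite{BK}.

(R2) For types A,\,B,\,C,\,D with $J=\{2,\ldots,n\}$ and any $I$, the map $\zeta$
is given by closed formulas in terms of shortest walks (Theorem~\ref{tm:closed}).
In type A these are essentially the formulas of~\cite{NY}. In the other types one
also needs pairs of walks. These come from quadratic forms that appear in the
study of quadrics in~\cite{PRW}.

(R3) In the setting of (R2) we solve the inverse problem
(Theorem~\ref{tm:inter}). The middle subcrystals in an intersection form an
explicit union of direct products. Nonemptiness is characterized by a two-sided
inequality that does not involve $c$ and can be tested in polynomial time. Most
of the new work lies here. The tools are min-plus residuation~\cite{CG} and the
Monge property of shortest walks.
\smallskip

For arbitrary $I,J$, Theorem~\ref{tm:main} still determines each intersection,
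but we do not obtain a solved form as in (R3). We show that the description must
change there: in type A, with two interior colors deleted, every tensor product
of symmetric powers occurs in an intersection.

The material is arranged as follows. Section~\ref{sec:prelim} collects the facts
we use and defines the addresses. Section~\ref{sec:ass} states the three
theorems, which are proved in Sections~\ref{sec:pr1}--\ref{sec:pr3}. In
Section~\ref{sec:ill} we recover~(\ref{eq:DKK}), compute an intersection in types
$B_4$ and $C_4$, and treat the example with interior colors.

%---------------------------------------------------------------
\section{Preliminaries} \label{sec:prelim}

Let $N=\{1,\ldots,n\}$. Fix a Cartan matrix $m_{ij}=\langle
\alpha_i,\alpha_j^\vee\rangle$ of finite type, with Weyl group $W$ and simple
reflections $s_i$. As in~\cite{ABC}, type $B_n$ has $m_{n-1,n}=-2$ and type $C_n$
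has $m_{n,n-1}=-2$. In type $D_n$ the colors $n-1$ and $n$ are both adjacent to
$n-2$. For $I\subseteq N$, let $w_I$ be the longest element of the subgroup
generated by the $s_i$ with $i\in I$, and put $w_0:=w_N$.

\subsection{The crystal $K_\infty$}

Let $K_\infty$ be Kashiwara's crystal $B(\infty)$. We write $F_i$ for the
operator that moves a vertex along its outgoing $i$-edge, and $t_i(g)$ for the
length of the maximal $i$-path ending at $g$. The \emph{degree} $|g|$ is the sum
of the roots $\alpha_i$ over the edges of a path from the source to $g$. So a
smaller degree means a higher weight. The same vertex set carries a second
crystal structure $F_i^*,t_i^*$, with the same degrees. We use two facts
from~\cite{Kas93,Kas95}.

\begin{itemize}
\item[(K1)] The crystal $K(c)$ is the subgraph of $K_\infty$ induced by the
vertices $g$ with $t_i^*(g)\le c_i$ for all $i$. This set is closed under the
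operators $F_i^{-1}$. The maximal $i$-path in $K(c)$ beginning at $g$ has length
$c_i+t_i(g)-\langle|g|,\alpha_i^\vee\rangle$.
\end{itemize}

\noindent For a vertex $v$ with $t_j^*(v)=0$, put $h_j(v):=t_j(v)-\langle
|v|,\alpha_j^\vee\rangle$. By (K1), this is the length of the maximal $j$-path
beginning at $v$ in any $K(c)$ that contains $v$ and has $c_j=0$.

\begin{itemize}
\item[(K2)] Let $g=(F_j^*)^sv$, where $t_j^*(v)=0$. If $i=j$ and $s>h_j(v)$, then
$F_i^{-1}g=(F_j^*)^{s-1}v$. Otherwise $F_i^{-1}g=(F_j^*)^sF_i^{-1}v$, the two
sides being defined simultaneously.
\end{itemize}

\subsection{Weighted words}

A \emph{weighted word} is a sequence $i_1(u_1)\cdots i_\ell(u_\ell)$ of letters
with colors $i_s\in N$ and \emph{weights} $u_s\in\Zset_+$. Its \emph{roots} are
$\beta_s:=s_{i_1}\cdots s_{i_{s-1}}\alpha_{i_s}$. A word with zero weights is
denoted by $\zero$; its colors will be clear from the context.

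Let $\chi_i(u)$ be the simple root subgroups of the group with the transposed
Cartan matrix. For two reduced words of the same element $w\in W$, the equation
$$
\chi_{i_1}(u_1)\cdots\chi_{i_\ell}(u_\ell)=\chi_{i'_1}(u'_1)\cdots
\chi_{i'_\ell}(u'_\ell)
$$
expresses $u'$ through $u$ by subtraction-free rational formulas. Their
\emph{tropicalization}, obtained by replacing $(+,\cdot\,,/)$ with $(\min,+,-)$
and positive constants with 0, is a bijection of $\Zset_+^\ell$. This is
Lusztig's transition map \cite[Sec.~5]{BZ}. We identify the weighted words
related by these maps, and denote the set of classes by $\Lscr(w)$. If the length
of $ww'$ is the sum of the lengths of $w$ and $w'$, then concatenation is a
bijection $\Lscr(w)\times\Lscr(w')\to\Lscr(ww')$.

The next fact is due to Lusztig (see~\cite{Lus} and \cite[Sec.~3]{BZ}), and the
one after it to Saito \cite[Sec.~3.4]{Sai}.

\begin{itemize}
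\item[(L1)] The vertex set of $K_\infty$ is identified with $\Lscr(w_0)$ in such
a way that, for $g=i_1(u_1)\cdots i_\ell(u_\ell)$: the degree is $|g|=\sum
u_s\beta_s$; one has $t_{i_1}(g)=u_1$, and $F_{i_1}$ increases $u_1$ by 1; if
$\beta_\ell=\alpha_j$, then $t_j^*(g)=u_\ell$, and $F_j^*$ increases $u_\ell$
by~1.
\item[(L2)] If $v=u\cdot i(0)\in\Lscr(w_0)$ and the last root of this word is
$\alpha_j$, then
$$
j(0)\cdot u=(F_j^*)^{h_j(v)}F_j^{-t_j(v)}v .
$$
\end{itemize}

\subsection{Loci and positions}

Let $I\subseteq N$. By (L1), the operators with colors in $I$ act only on the
first factor of $\Lscr(w_0)=\Lscr(w_I)\times\Lscr(w_Iw_0)$. That factor is the
connected crystal $K_\infty$ of the Cartan submatrix on $I$. Hence a subcrystal
of $K_\infty$ with colors $I$ is specified by its second factor
$a\in\Lscr(w_Iw_0)$, which we call its \emph{locus}. The source of this
subcrystal is $\zero\cdot a$. By (K1), the subcrystals of $K(c)$ with colors $I$
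are the nonempty intersections of $K(c)$ with those of $K_\infty$, and they have
the same sources.

Now fix $I,J\subseteq N$ and put $M:=I\cap J$. Let $\Kup[a]$ and $\Klow[b]$ be
the upper and lower subcrystals of $K(c)$ with loci $a\in\Lscr(w_Iw_0)$ and
$b\in\Lscr(w_Jw_0)$. The locus of a middle subcrystal lies in $\Lscr(w_Mw_0)$ and
factors uniquely in two ways:
\begin{equation} \label{eq:zeta}
 p\cdot a=q\cdot b,\qquad p\in\Lscr(w_Mw_I),\quad q\in\Lscr(w_Mw_J).
\end{equation}
This middle subcrystal is contained in $\Kup[a]$ and in $\Klow[b]$, and we call
$p$ and $q$ its \emph{positions} there. Thus $\zeta(a,p)=(b,q)$.

%---------------------------------------------------------------
\section{Assembling a crystal of finite type} \label{sec:ass}

\subsection{The general rule}

Put $w:=w_Jw_0$. For $j\in J$, the root $w^{-1}\alpha_j$ is simple. We denote it
by $\alpha_{j^\star}$, so that $s_jw=ws_{j^\star}$. Let $J^\star$ be the set of
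the colors $j^\star$. Then $w_0=w\,w_{J^\star}$, and in a word adapted to this
factorization the roots of the second factor are the positive roots spanned by
the $\alpha_j$, $j\in J$.

We identify $v\in\Lscr(w)$ with the vertex $v\cdot\zero$ of $K_\infty$. By (L1),
such vertices form the set
$$
\Cscr:=\{g\colon t_j^*(g)=0\ \mbox{ for all } j\in J\}.
$$
Its elements are called \emph{carriers}; in particular, every lower locus is a
carrier. By (K1), the edges with colors in $J$ make $\Cscr$ a disjoint union of
finite regular crystals. In these crystals the maximal $j$-paths ending and
beginning at $v$ have lengths $t_j(v)$ and $h_j(v)$.

The element $w_Mw_I$ is the shortest one in its coset under left multiplication
by the subgroup generated by the $s_j$, $j\in J$. Every such element is an
initial segment of $w$. So $w=(w_Mw_I)w'$ for some $w'$, and the lengths add up.
Fix a reduced word $(j_1,\ldots,j_L)$ of $w_Mw_J$. Then
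$$
w_Mw_0=s_{j_1}\cdots s_{j_L}w=w\,s_{j_1^\star}\cdots s_{j_L^\star},\qquad
w_Iw_0=w's_{j_1^\star}\cdots s_{j_L^\star},
$$
again with the lengths adding up. Therefore an upper locus and a lower position
can be written uniquely as
$$
a=a^0\cdot j_1^\star(a_1)\cdots j_L^\star(a_L),\qquad
q=j_1(q_1)\cdots j_L(q_L),
$$
where $a^0\in\Lscr(w')$. Note that $p\cdot a^0$ is a carrier.

\begin{theorem} \label{tm:main}
Let the Cartan matrix be of any finite type, let $I,J$ be any sets of colors, and
let $(b,q)=\zeta(a,p)$. Starting from $v_0:=p\cdot a^0$, define
\begin{equation} \label{eq:step}
 \Delta_e:=h_{j_e}(v_{e-1})-a_e,\qquad v_e:=F_{j_e}^{\Delta_e^+}v_{e-1},\qquad
 e=1,\ldots,L,
\end{equation}
and put $\nabla_e:=q_e-t_{j_e}(v_e)$. Then
\begin{equation} \label{eq:main}
 b=F_{j_L}^{\Delta_L^+}\cdots F_{j_1}^{\Delta_1^+}v_0\qquad\mbox{and}\qquad
 \nabla_e=-\Delta_e\quad\mbox{for all }e.
\end{equation}
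\end{theorem}

\noindent{\bf Remark 1.} The inverse map has the same form. Starting from
$v_L=b$, one computes $\nabla_e$, then $v_{e-1}=F_{j_e}^{\nabla_e^-}v_e$ and
$a_e=h_{j_e}(v_{e-1})+\nabla_e$, for $e=L,\ldots,1$.
\medskip

\noindent{\bf Remark 2.} Suppose $I\cup J=N$. The loci occurring in $K(c)$ are
the integer points of explicit polytopes \cite[Sec.~2.4]{BZ}. The parameter of
$\Kup[a]$ is $c_i-\langle|\zero\cdot a|,\alpha_i^\vee\rangle$, $i\in I$, and
similarly for $\Klow[b]$. Build these smaller crystals, and identify each middle
subcrystal $(a,p)$ with its copy $\zeta(a,p)$. The identification is unique,
since a connected regular crystal has a single source. The result is $K(c)$. So
the recursive assembling of~\cite{ABC} works in every finite type.

\subsection{Closed formulas in the classical types} \label{ssec:closed}

In this subsection and the next one, the type is A, B, C or D and
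$J=\{2,\ldots,n\}$. If $1\notin I$ or $I=N$, then one of $I,J$ contains the other
and there is nothing to glue, so we exclude these cases. The component of the
color 1 in the Dynkin diagram of $I$ is then a path. We may assume that it is
$\{1,\ldots,k-1\}$ with $2\le k\le n$, after interchanging $n-1$ and $n$ in
type~D if necessary. Then
$$
p=1(p_1)\,2(p_2)\cdots(k-1)(p_{k-1}).
$$
The positions occurring in $\Kup[a]$ fill the box $0\le p_l\le
c^\uparrow_{k-l}$, where $c^\uparrow$ is the parameter of $\Kup[a]$; this is the
principal lattice of~\cite{cross}.

Put $r:=n$ in types B,\,C and $r:=n-1$ in type D. In these three types the colors
$i\ge r$ are called \emph{central}; type A has no central colors. For $w$ we use
the reduced word
$$
\bw:=(1,2,\ldots,n)\ \mbox{ in type A},\qquad
\bw:=(1,2,\ldots,n,r-1,\ldots,2,1)\ \mbox{ otherwise},
$$
and denote its length by $L_0$. In type A we have $j^\star=j-1$. Otherwise
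$j^\star=j$, except that $n-1$ and $n$ are interchanged in type D.

Take any weighted word $i_1(u_1)\cdots i_R(u_R)$. For \emph{moments}
$e,f\in\{0,\ldots,R\}$, put
$$
\mu_i(e,f):=\min\{u_s\colon e<s\le f,\ i_s=i\},\qquad \min\emptyset:=\infty .
$$
We introduce an ordered set of \emph{levels}. It is $1,\ldots,n+1$ in type A, and
$1,\ldots,r,\bar r,\ldots,\bar 1$ otherwise. Let $\gamma+$ be the level following
$\gamma$. The cost $\lambda_\gamma$ of passing from $\gamma$ to $\gamma+$ is
$\lambda_i:=\mu_i$ in type A. In the other types,
$\lambda_i=\lambda_{\overline{i+1}}:=\mu_i$ for $i<r$, and $\lambda_r$ is given in
the table below, together with two more quantities $\kappa$ and $z_\circ$.
$$
\begin{array}{c|ccc}
 & \mbox{B} & \mbox{C} & \mbox{D}\\ \hline
\lambda_r & \mu_n & 2\mu_n & \mu_{n-1}+\mu_n\\
\kappa & 2 & 1 & 1\\
z_\circ & z_n & 2z_n & z_{n-1}+z_n
\end{array}
$$
Put $y_1(f):=0$ and
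\begin{equation} \label{eq:y}
 y_{\gamma+}(f):=\min_e\,\{y_\gamma(e)+\lambda_\gamma(e,f)\}.
\end{equation}
So $y_\gamma(f)$ is the cost of a cheapest walk that reaches level $\gamma$ by the
moment $f$. In type A put $z_i(f):=y_{i+1}(f)$. In the other types put
\begin{equation} \label{eq:z}
 z_i(f):=\left\{\begin{array}{ll}
 \min_e\,\{y_i(e)+y_{\overline{i+1}}(e)+\mu_i(e,f)\}, & i<r,\\[3pt]
 \min_e\,\{\kappa\, y_r(e)+\mu_i(e,f)\}, & i\ge r.
 \end{array}\right.
\end{equation}
The values at the last moment $f=R$ are called \emph{final} and are written
without an argument.

\begin{theorem} \label{tm:closed}
Let $(b,q)=\zeta(a,p)$. Compute $y$ and $z$ for the weighted word $p\cdot a$,
whose colors are $\bw,j_1^\star,\ldots,j_L^\star$.

{\rm(i)} The final values $y,z$ are the same as for the word $b$, and they
determine $b$. In type A, the letter $i$ of $b$ has weight $y_{i+1}-y_i$. In the
other types, put $T_i:=z_i-y_{\bar i}$ for $i<r$, and $T_r:=z_\circ-y_{\bar r}$.
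Then the two letters of color $i<r$ in $b$ have weights $T_{i+1}-T_i$ and
$y_{\bar i}-y_{\overline{i+1}}$, in this order, and a central letter $i$ has
weight $z_i-\kappa T_r$.

{\rm(ii)} For $e=1,\ldots,L$, with $i:=j_e^\star$ and $f:=L_0+e$,
\begin{equation} \label{eq:q}
 q_e=a_e-z_i(f-1)-z_i(f)-\sum_{i'\ne i}m_{i'i}\,z_{i'}(f).
\end{equation}
\end{theorem}

\subsection{Intersections in the classical types} \label{ssec:inter}

Now $a$ and $b$ are given, and $p$ is the unknown. Let $y^b,z^b$ be the final
values for the word $b$. We encode $p$ by the nondecreasing vector
$$
x=(x_1,\ldots,x_k),\qquad x_l:=p_1+\ldots+p_{l-1},\quad x_1=0 .
$$

To separate $x$ from $a$, we replace $p$ in the word $p\cdot a$ by the blocks
$$
(1,\ldots,k-1),\ (1,\ldots,k-2),\ \ldots,\ (1)
$$
with zero weights. Let $R$ be the length of the new word. Let $e_l$ be the moment
just before the block $(1,\ldots,l-1)$, and $e_1$ the moment just before $a$. So
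$0=e_k<\ldots<e_1$. For this word, let $d_\gamma(l,f)$ be the solution
of~(\ref{eq:y}) whose value at level 1 is $0$ for $f\ge e_l$ and $\infty$ for
$f<e_l$. For any $x\in\Zset^k$ put
\begin{equation} \label{eq:yx}
 y_\gamma(f):=\min_l\,\{x_l+d_\gamma(l,f)\},
\end{equation}
define $z_i(f)$ from these functions as before, and denote the final values by
$y[x]$ and $z[x]$. We will see that they are the final values for $p\cdot a$ when
$x$ encodes $p$. In types B,\,C,\,D we have
\begin{align}
 z_i[x]&=\min_{l,l'}\,\{x_l+x_{l'}+\delta_i(l,l')\}, && i<r, \label{eq:quad}\\
 z_i[x]&=\min_l\,\{\kappa x_l+\delta_i(l)\}, && i\ge r, \label{eq:cent}
\end{align}
where the constants depend only on $a$:
\begin{align*}
\delta_i(l,l')&:=\min_e\,\{d_i(l,e)+d_{\overline{i+1}}(l',e)+\mu_i(e,R)\},\\
\delta_i(l)&:=\min_e\,\{\kappa\, d_r(l,e)+\mu_i(e,R)\}.
\end{align*}

Let $\xi\in\Zset^k$ be the least vector such that $y[\xi]\ge y^b$ and
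$z_i[\xi]\ge z_i^b$ for all central $i$. Explicitly, $\xi_l$ is the maximum of the
numbers
$$
y^b_\gamma-d_\gamma(l,R)\quad(\gamma\mbox{ a level}),\qquad
\lceil(z_i^b-\delta_i(l))/\kappa\rceil\quad(i\mbox{ central}).
$$
Since $d_\gamma(l+1,f)\le d_\gamma(l,f)$, the vector $\xi$ is nondecreasing.

A \emph{chain} is a nondecreasing sequence $\sigma=(\sigma_\gamma)$, indexed by
the levels, that begins with 1, ends with $k$, and satisfies
$$
\xi_{\sigma_\gamma}+d_\gamma(\sigma_\gamma,R)=y_\gamma^b\qquad\mbox{for all }\gamma.
$$
Let $X(\sigma)$ be the set of nondecreasing integer vectors $x\ge\xi$ that agree
with $\xi$ at all terms of $\sigma$. The least element of $X(\sigma)$ is $\xi$.
Its greatest element $\xi^\sigma$ has $\xi^\sigma_l=\xi_{l'}$, where $l'$ is the
smallest term of $\sigma$ with $l'\ge l$. The indices strictly between
$\sigma_\gamma$ and $\sigma_{\gamma+}$ form the \emph{gap} $G_\gamma$. The set
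$X(\sigma)$ is a direct product over the gaps.

\begin{theorem} \label{tm:inter}
Let $\Kup[a]$ and $\Klow[b]$ be subcrystals of $K(c)$.

{\rm(i)} The middle subcrystal of $\Kup[a]$ with position $p$ lies in $\Klow[b]$
if and only if $x\in X(\sigma)$ for some chain $\sigma$ and $z[x]=z^b$.

{\rm(ii)} Let the type be B, C or D, and let $x\in X(\sigma)$. Then the minimum
in~{\rm(\ref{eq:quad})} is attained with $\sigma_i\le l\le\sigma_{i+1}$ and
$\sigma_{\overline{i+1}}\le l'\le\sigma_{\bar i}$, and the minimum
in~{\rm(\ref{eq:cent})} is attained with $\sigma_r\le l\le\sigma_{\bar r}$. Thus
the solutions in $X(\sigma)$ form a direct product. For each $i<r$ there is a
factor given by one equation in the variables from $G_i\cup G_{\overline{i+1}}$,
and one more factor is given by the central equations in the variables from $G_r$.

{\rm(iii)} The intersection $\Kup[a]\cap\Klow[b]$ is nonempty if and only if some
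chain $\sigma$ satisfies
\begin{equation} \label{eq:crit}
 z[\xi]\le z^b\le z[\xi^\sigma].
\end{equation}
This condition does not involve $c$. It can be tested with a number of arithmetic
operations polynomial in $n$.

{\rm(iv)} In type A the intersection is nonempty if and only if $y[\xi]=y^b$. In
that case it contains the middle subcrystal with $x=\xi$, and the source of this
subcrystal has a smaller degree than every other vertex of the intersection.
\end{theorem}

Vectors, including degrees written in the basis of simple roots, are compared
coordinatewise.

%---------------------------------------------------------------
\section{Proof of Theorem~\ref{tm:main}} \label{sec:pr1}

We move the letters of $a$ through the carrier one at a time.

\begin{lemma} \label{lm:step}
Let $v\in\Cscr$, $j\in J$ and $s\in\Zset_+$. Put $\Delta:=h_j(v)-s$,
$v':=F_j^{\Delta^+}v$ and $s':=t_j(v')-\Delta$. Then $s'\ge0$, and in
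$\Lscr(s_jw)$ we have
$$
v\cdot j^\star(s)=j(s')\cdot v'.
$$
\end{lemma}

\begin{proof}
The vertex $v'$ is a carrier, since $\Delta^+\le h_j(v)$. Also
$$
h_j(v')=\min\{s,h_j(v)\},\qquad s'=t_j(v)+(s-h_j(v))^+\ge0 .
$$

Consider the vertex $g:=v\cdot j^\star(s)\cdot\zero$. Its factor
$j^\star(s)\cdot\zero\in\Lscr(w_{J^\star})$ contributes $s\alpha_j$ to the degree.
Rewrite this factor so that the last root of the whole word is $\alpha_j$. As
$\alpha_j$ is simple, the last weight becomes $s$ and the other weights of the
factor vanish. By (L1), $g=(F_j^*)^sv$.

Apply $F_j^{-1}$ to $g$ as long as possible. By (K2), the first $(s-h_j(v))^+$
steps reduce the exponent $s$ to $\min\{s,h_j(v)\}$. The next $t_j(v)$ steps act
on $v$, because each of them increases $h_j$. Hence $t_j(g)=s'$. Since $v$ and
$v'$ lie on the same $j$-path,
$$
F_j^{-s'}g=(F_j^*)^{\min\{s,h_j(v)\}}F_j^{-t_j(v)}v
=(F_j^*)^{h_j(v')}F_j^{-t_j(v')}v' .
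$$
Write the vertex $v'\cdot\zero$ so that its last root is $\alpha_j$. By (L2), the
right-hand side is $j(0)\cdot v'\cdot\zero$. Now (L1) gives $g=j(s')\cdot
v'\cdot\zero$, and it remains to cancel the factor $\zero$.
\end{proof}

Applying the lemma $e$ times, we obtain
\begin{equation} \label{eq:partial}
 v_0\cdot j_1^\star(a_1)\cdots j_e^\star(a_e)=j_1(q'_1)\cdots j_e(q'_e)\cdot v_e,
 \qquad q'_s:=t_{j_s}(v_s)-\Delta_s .
\end{equation}
For $e=L$ the left-hand side is $p\cdot a$. The factorization $q\cdot b$
in~(\ref{eq:zeta}) is unique, so $b=v_L$ and $q_e=q'_e$ for all $e$. This
is~(\ref{eq:main}). \hfill$\Box$

%---------------------------------------------------------------
\section{Proof of Theorem~\ref{tm:closed}} \label{sec:pr2}

The groups with the transposed Cartan matrices are $SL_{n+1}$, $Sp_{2n}$,
$SO_{2n+1}$ and $SO_{2n}$ for types A, B, C and D, respectively. Let them act on
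the right on row vectors $Y$ in their standard representations. The coordinates
are indexed by $1,\ldots,n+1$ in type A. Otherwise they are indexed by
$1,\ldots,n,\bar n,\ldots,\bar1$, with one more index 0 in type C.

Choose the invariant form with alternating signs. Up to a positive rescaling of
$u$, which does not affect tropicalization, $\chi_i(u)$ acts as follows. For a
non-central $i$, it adds $uY_i$ to $Y_{i+1}$ and, outside type A, it adds
$uY_{\overline{i+1}}$ to $Y_{\bar i}$. For the central colors:
\begin{itemize}
\item[B:] $\chi_n(u)$ adds $uY_n$ to $Y_{\bar n}$;
\item[C:] $\chi_n(u)$ adds $uY_n$ to $Y_0$, and $uY_0+\frac12u^2Y_n$ to
$Y_{\bar n}$;
\item[D:] $\chi_{n-1}(u)$ adds $uY_{n-1}$ to $Y_n$, and $uY_{\bar n}$ to
$Y_{\overline{n-1}}$;\\ $\chi_n(u)$ adds $uY_{n-1}$ to $Y_{\bar n}$, and $uY_n$ to
$Y_{\overline{n-1}}$.
\end{itemize}

For $i<r$, and also for $i=n$ in type B, put
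$$
Z_i:=\sum_{l=1}^i(-1)^{i-l}\,Y_lY_{\bar l}.
$$
If $j<i$, then $\chi_j(u)$ changes both $Y_jY_{\bar j}$ and
$Y_{j+1}Y_{\overline{j+1}}$ by $uY_jY_{\overline{j+1}}$, so it preserves $Z_i$. If
$j>i$, it changes no variable occurring in $Z_i$. Finally, $\chi_i(u)$ adds
$uY_iY_{\overline{i+1}}$ to $Z_i$ when $i<r$, and $uY_n^2$ when $i=n$ in type B.
We also put $Z_n:=Y_0$ in type C, and $(Z_{n-1},Z_n):=(Y_n,Y_{\bar n})$ in type~D.

Thus $Y$ and $Z$ are updated by subtraction-free rules. Their tropicalization is
the following recursion, in which all right-hand sides use the old values and
$\alpha\leftarrow\beta$ means ``replace $\alpha$ by $\min\{\alpha,\beta\}$''. A
non-central letter $i(u)$ performs
\begin{equation} \label{eq:rec1}
 y_{i+1}\leftarrow y_i+u,\qquad y_{\bar i}\leftarrow y_{\overline{i+1}}+u,\qquad
 z_i\leftarrow y_i+y_{\overline{i+1}}+u
\end{equation}
(only the first operation in type A). A central letter $i(u)$ performs
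\begin{equation} \label{eq:rec2}
 z_i\leftarrow\kappa y_r+u,\qquad
 y_{\bar r}\leftarrow\left\{\begin{array}{ll}
  y_n+u & \mbox{in type B},\\
  \min\{z_n+u,\;y_n+2u\} & \mbox{in type C},\\
  z_{i'}+u & \mbox{in type D},
 \end{array}\right.
\end{equation}
where $i'$ is the other central color.

Start with all values infinite except $y_1$, and let $y_1$ be any nonincreasing
function of the moment. Then the solution of~(\ref{eq:rec1}),\,(\ref{eq:rec2}) is
given by~(\ref{eq:y}),\,(\ref{eq:z}). Indeed, all the functions are
nonincreasing, so it is best to start a passage just before the first letter it
uses. The passage from $r$ to $\bar r$ uses one letter $n$ in type B. In type C it
uses two letters $n$, possibly the same one twice. In type D it uses one letter
$n-1$ and one letter $n$, in either order. This gives the three values of
$\lambda_r$.

Consequently, the final values for a weighted word are the tropicalizations of
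polynomial functions of the vector $(1,0,\ldots,0)\,\chi_{i_1}(u_1)\cdots
\chi_{i_R}(u_R)$. So for a reduced word they depend only on its class. They are
also unchanged when letters with colors in $J$ are put in front, since the
corresponding $\chi_j$ fix $(1,0,\ldots,0)$. By~(\ref{eq:partial}), the values
$y,z$ for $p\cdot a$ at the moment $L_0+e$ are therefore the final values for the
carrier $v_e$. In particular, this applies to $v_L=b$.
\medskip

\noindent{\bf Proof of (i).} We compute the final values for a carrier $v$ written
in the word $\bw$. In type A, $y_{i+1}$ is the sum of the first $i$ weights, and
we are done.

In the other types, let $u_i$ and $u_i'$ be the weights of the first and second
letters of color $i<r$, and let $u_i$ be the weight of a central letter $i$. Put
$T_i:=u_1+\ldots+u_{i-1}$ for $i\le r$. Let $H$ be $u_n$, $2u_n$ or $u_{n-1}+u_n$
in types B, C or D, respectively. Running the recursion along $\bw$ gives
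\begin{gather*}
 y_{\bar i}=T_r+H+u'_{r-1}+\ldots+u'_i\quad(i\le r),\\
 z_i=T_i+y_{\bar i}\quad(i<r),\qquad z_i=\kappa T_r+u_i\quad(i\ge r).
\end{gather*}
In each of the three types it follows that $z_\circ=T_r+y_{\bar r}$. Solving for
the weights yields~(i).
\medskip

\noindent{\bf Proof of (ii).} We claim that every carrier $v$, with final values
$z_i$, satisfies
\begin{equation} \label{eq:deg}
 -w^{-1}|v|=\sum_i z_i\alpha_i .
\end{equation}
If $\bw=(i_1,\ldots,i_{L_0})$, then the $s$-th letter contributes its weight
times $s_{i_{L_0}}\cdots s_{i_{s+1}}\alpha_{i_s}$ to the left-hand side. In type A
this root is $\alpha_s+\ldots+\alpha_n$, and~(\ref{eq:deg}) follows.

In the other types we use the usual coordinates: $\alpha_i=\eps_i-\eps_{i+1}$ for
$i<n$, and $\alpha_n$ is $\eps_n$, $2\eps_n$ or $\eps_{n-1}+\eps_n$. The roots
attached to $u_i$ and $u_i'$, for $i<r$, are $\eps_1+\eps_{i+1}$ and
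$\eps_1-\eps_{i+1}$. The root attached to $u_n$ is $\eps_1$, $2\eps_1$ or
$\eps_1+\eps_n$, and in type D the root attached to $u_{n-1}$ is $\eps_1-\eps_n$.
So for $i\le r$, the first $i$ coordinates of the left-hand side
of~(\ref{eq:deg}) add up to $T_i+y_{\bar i}$. On the right-hand side they add up
to $z_i$ for $i<r$, and to $z_\circ$ for $i=r$. These sums agree. In type D the
last coordinates agree as well, since $u_n-u_{n-1}=z_n-z_{n-1}$. This
proves~(\ref{eq:deg}).

Let $j:=j_e$, so that $\alpha_j=w\alpha_i$. Since
$|v_e|=|v_{e-1}|+\Delta_e^+\alpha_j$, formula~(\ref{eq:deg}) gives
$\Delta_e^+=z_i(f-1)-z_i(f)$, and $z_{i'}(f-1)=z_{i'}(f)$ for $i'\ne i$. It also
gives
$$
t_j(v_{e-1})-h_j(v_{e-1})=\langle|v_{e-1}|,\alpha_j^\vee\rangle
=-\sum_{i'}m_{i'i}\,z_{i'}(f-1).
$$
By Theorem~\ref{tm:main},
$$
q_e=t_j(v_e)-\Delta_e=a_e+\Delta_e^++t_j(v_{e-1})-h_j(v_{e-1}).
$$
Substituting, and using $m_{ii}=2$, we obtain~(\ref{eq:q}). \hfill$\Box$

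%---------------------------------------------------------------
\section{Proof of Theorem~\ref{tm:inter}} \label{sec:pr3}

\subsection{Reduction to $K_\infty$}

The first lemma holds in every finite type and for all $I,J$. By the
\emph{height} of a vertex we mean the sum of the coefficients of its degree.

\begin{lemma} \label{lm:c}
Suppose that an upper and a lower subcrystal of $K_\infty$ both meet $K(c)$. Then
every vertex of minimum height in their intersection belongs to $K(c)$.
\end{lemma}

\begin{proof}
Let $g$ be such a vertex, and suppose that $s:=t_j^*(g)>c_j$. Write
$g=(F_j^*)^sv$, and put $g':=(F_j^*)^{s-1}v$. Walk backwards from $g$, along edges
with colors in $I$, to the source of the upper subcrystal. That source lies in
$K(c)$, so some step changes $t_j^*$. By (K2), the first such step goes from
$(F_j^*)^sv'$ to $(F_j^*)^{s-1}v'$, where $v'$ is obtained from $v$ by the earlier
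steps. If an earlier step has color $j$, then $h_j\ge s>s-1$ holds at the factor
on which it acts. So, by (K2) again, the earlier steps also lead from $g'$ to
$(F_j^*)^{s-1}v'$. Hence $g'$ lies in the upper subcrystal. In the same way it
lies in the lower one. But $g'$ has a smaller height than $g$, a contradiction.
\end{proof}

Let $x$ encode $p$. We check that $y[x],z[x]$ are the final values for $p\cdot a$.
The functions~(\ref{eq:yx}) satisfy~(\ref{eq:y}), so together with $z$ they obey
the recursion~(\ref{eq:rec1}),\,(\ref{eq:rec2}). A walk starting at the moment
$e_l$ can use, within the blocks, precisely the initial segments of
$1,\ldots,l-1$, at zero cost. So at the moment $e_1$, each level $l\le k$ has the
value $\min\{x_l,\ldots,x_k\}=x_l$. (In type D with $k=n$, the value $x_n$ is held
by $z_{n-1}$.) All other variables of the recursion are infinite. The word $p$
produces the same state, and from then on both recursions read $a$.

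By Theorem~\ref{tm:closed}, the middle subcrystal of $K_\infty$ with address
$(a,p)$ therefore has lower locus $b$ if and only if
\begin{equation} \label{eq:sys}
 y[x]=y^b\qquad\mbox{and}\qquad z[x]=z^b .
\end{equation}
A nondecreasing integer vector $x$ satisfying~(\ref{eq:sys}) is called a
\emph{solution}; it has $x_1=y_1[x]=0$. By Lemma~\ref{lm:c}, the intersection
$\Kup[a]\cap\Klow[b]$ is nonempty if and only if a solution exists.

\subsection{Optimal indices}

A function $\phi(e,f)$ with values in $\Zset\cup\{\infty\}$ is called
\emph{Monge} if
$$
\phi(e,f)+\phi(e',f')\le\phi(e,f')+\phi(e',f)\qquad\mbox{whenever }\
e\le e',\ f\le f'.
$$
Each $\mu_i$ is Monge. Indeed, if the right-hand side is finite, then the
intervals $(e,f]$ and $(e',f']$ have union $(e,f']$ and intersection $(e',f]$. One
term on the left equals the minimum over the union, and the other is at most the
minimum over the intersection. Sums of Monge functions are Monge, so each
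$\lambda_\gamma$ is Monge, also in type D.

If $\phi$ and $\psi$ are Monge, then so is $\min_m\{\phi(e,m)+\psi(m,f)\}$. To see
this, take optimal $m$ for $(e,f')$ and $m'$ for $(e',f)$. Apply the inequality
for $\psi$ if $m\le m'$, and the one for $\phi$ otherwise. The function equal to
$0$ for $e\le f$ and to $\infty$ for $e>f$ is Monge as well. Hence
$d_\gamma(l,f)$ is a Monge function of $(e_l,f)$. Since $e_l$ decreases with $l$,
\begin{equation} \label{eq:monge}
 d_\gamma(l',f)+d_\gamma(l,f')\le d_\gamma(l,f)+d_\gamma(l',f')\qquad
 \mbox{for }\ l<l',\ f\le f'.
\end{equation}

Fix $x$. An index $l$ is \emph{optimal} for $(\gamma,f)$ if
$y_\gamma(f)=x_l+d_\gamma(l,f)<\infty$.

\begin{lemma} \label{lm:opt}
{\rm(a)} Let $l<l'$ and $f\le f'$. If $l$ is optimal for $(\gamma,f)$ and $l'$ for
$(\gamma,f')$, then $l'$ is optimal for $(\gamma,f)$ and $l$ for $(\gamma,f')$.

{\rm(b)} Let $l\le l'$ and $f\le e\le R$. If $l$ is optimal for $(\gamma,R)$ and
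$l'$ for $(\gamma,f)$, then some index in $[l,l']$ is optimal for $(\gamma,e)$.

{\rm(c)} If $l$ is optimal for $(\gamma+,R)$, then there is a moment $f_\gamma$
such that $l$ is optimal for $(\gamma,f_\gamma)$ and
$y_{\gamma+}(R)=y_\gamma(f_\gamma)+\lambda_\gamma(f_\gamma,R)$.
\end{lemma}

\begin{proof}
For (a), add $x_l+x_{l'}$ to both sides of~(\ref{eq:monge}). For (b), note that
$y_\gamma(e)\le y_\gamma(f)<\infty$, and take an index $l''$ optimal for
$(\gamma,e)$. By (a), if $l''>l'$ then $l'$ is optimal for $(\gamma,e)$, and if
$l''<l$ then $l$ is. For (c), take $f_\gamma$ with
$d_{\gamma+}(l,R)=d_\gamma(l,f_\gamma)+\lambda_\gamma(f_\gamma,R)$. Then
$$
y_{\gamma+}(R)=x_l+d_\gamma(l,f_\gamma)+\lambda_\gamma(f_\gamma,R)\ge
y_\gamma(f_\gamma)+\lambda_\gamma(f_\gamma,R)\ge y_{\gamma+}(R),
$$
so equality holds throughout.
\end{proof}

\subsection{The four assertions}

{\bf Proof of (i).} If $x\in X(\sigma)$, then $y[x]\ge y[\xi]\ge y^b$, and the
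index $\sigma_\gamma$ gives equality at level $\gamma$. So $y[x]=y^b$, and
$\sigma_\gamma$ is optimal for $(\gamma,R)$.

Conversely, let $x$ be a solution. Then $x\ge\xi$ by the definition of $\xi$. We
choose indices $\sigma_\gamma$ optimal for $(\gamma,R)$, beginning with the last
level.

The last passage uses the color $n$ in type A, and the color 1 otherwise. This
color does not occur among the $j_e^\star$. So a walk reaching the last level is
completed within $a^0$, and it uses the only letter $n$ of $a^0$. It also needs a
letter $k-1$ before that letter, or, in type D with $k=n$, the other central
letter. In either case the only available letter lies in the first block. Hence
the optimal index for the last level is $k$.

Suppose that $\sigma_{\gamma+}$ has been chosen. By Lemma~\ref{lm:opt}(c), it is
optimal for some $(\gamma,f_\gamma)$. If an index $l>\sigma_{\gamma+}$ is optimal
for $(\gamma,R)$, then so is $\sigma_{\gamma+}$, by Lemma~\ref{lm:opt}(a). So we
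can choose $\sigma_\gamma\le\sigma_{\gamma+}$. At level 1 we take $\sigma_1=1$.
Finally,
$$
y^b_\gamma=x_{\sigma_\gamma}+d_\gamma(\sigma_\gamma,R)\ge
\xi_{\sigma_\gamma}+d_\gamma(\sigma_\gamma,R)\ge y_\gamma^b .
$$
Therefore $\sigma$ is a chain and $x\in X(\sigma)$.
\medskip

\noindent{\bf Proof of (ii).} Let $x\in X(\sigma)$. For each level $\gamma$ other
than the last, let $f_\gamma$ be the moment given by Lemma~\ref{lm:opt}(c) for
$l=\sigma_{\gamma+}$. By Lemma~\ref{lm:opt}(b),
\begin{equation} \label{eq:window}
 \mbox{for }e\ge f_\gamma,\mbox{ some index in }[\sigma_\gamma,\sigma_{\gamma+}]
 \mbox{ is optimal for }(\gamma,e).
\end{equation}
It remains to show that the minima in~(\ref{eq:z}), for $f=R$, are attained late
enough.

Let $i<r$. For $e<f_i$ we have
$$
y_i(e)+\mu_i(e,R)\ge y_{i+1}(R)=y_i(f_i)+\mu_i(f_i,R),\qquad
y_{\overline{i+1}}(e)\ge y_{\overline{i+1}}(f_i).
$$
So in~(\ref{eq:z}) the moment $f_i$ is at least as good as every earlier one.
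Interchanging the levels $i$ and $\overline{i+1}$, we see that the same is true
of $f_{\overline{i+1}}$. Hence the minimum is attained at some
$e\ge\max\{f_i,f_{\overline{i+1}}\}$. Applying~(\ref{eq:window}) to these two
levels gives the assertion about~(\ref{eq:quad}).

Let $i$ be central, and let $e<f_r$. The cost $\lambda_r$ is the sum of $\mu_i$
and a function that is nondecreasing in its first argument. Also
$\lambda_r(f_r,R)$ is finite. Therefore
$$
y_r(e)-y_r(f_r)\ge\lambda_r(f_r,R)-\lambda_r(e,R)\ge\mu_i(f_r,R)-\mu_i(e,R).
$$
The left-hand side is nonnegative, so we may multiply it by $\kappa\ge1$. Thus the
minimum in~(\ref{eq:z}) is attained at some $e\ge f_r$, and~(\ref{eq:window})
applies again.
\medskip

\noindent{\bf Proof of (iii).} Each $z_i[x]$ is a nondecreasing function of $x$. A
solution $x\in X(\sigma)$ satisfies $\xi\le x\le\xi^\sigma$, which
gives~(\ref{eq:crit}).

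Conversely, let $\sigma$ satisfy~(\ref{eq:crit}). In type A every $x\in X(\sigma)$
is a solution, since $z_i=y_{i+1}$. In the other types we choose $x\in X(\sigma)$
separately in the factors described in (ii).

On $G_r$ put $x:=\xi$. For a central $i$ we have $z_i[\xi]\ge z_i^b$ by the
definition of $\xi$, and the opposite inequality by~(\ref{eq:crit}). So the
central equations hold.

For $i<r$, pass from $\xi$ to $\xi^\sigma$ on $G_i\cup G_{\overline{i+1}}$ by unit
steps, always increasing the last coordinate that has not yet reached its target.
The vector stays in $X(\sigma)$. Each index of $G_i\cup G_{\overline{i+1}}$ belongs
to only one of the ranges $[\sigma_i,\sigma_{i+1}]$ and
$[\sigma_{\overline{i+1}},\sigma_{\bar i}]$. So, by (ii), each step increases
$z_i[x]$ by 0 or 1. The process begins with the value $z_i[\xi]$ and ends with
$z_i[\xi^\sigma]$, and therefore it meets $z_i^b$. We stop there. The resulting
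$x$ is a solution, and the intersection is nonempty.

It remains to estimate the complexity. We have $R=O(n^2)$, so $d$, $\delta$, $\xi$,
$y[\xi]$ and $z[\xi]$ are computed with polynomially many operations. In type A
this suffices, by (iv). In the other types, the inequality $z[\xi]\le z^b$ does
not depend on $\sigma$, and $z_i^b\le z_i[\xi^\sigma]$ is automatic for central
$i$. By (ii), for $i<r$ the number $z_i[\xi^\sigma]$ is computed from
$\sigma_i,\sigma_{i+1},\sigma_{\overline{i+1}},\sigma_{\bar i}$ alone.

Form a directed graph on the triples $(i,l,l')$, where $1\le i\le r$, $l\le l'$,
and $l,l'$ satisfy the equalities required of $\sigma_i,\sigma_{\bar i}$. Join
$(i,l,l')$ to $(i+1,m,m')$ if $l\le m\le m'\le l'$ and these four indices give
$z_i[\xi^\sigma]\ge z_i^b$. The chains with $z^b\le z[\xi^\sigma]$ are exactly the
paths from $(1,1,k)$ to the layer $i=r$. The graph has $O(n^3)$ vertices, so such a
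path is found in polynomial time.
\medskip

\noindent{\bf Proof of (iv).} If $x$ is a solution, then $y^b\le y[\xi]\le
y[x]=y^b$. Conversely, if $y[\xi]=y^b$, then $\xi$ is a solution, and it is the
least one. In the word $\zero\cdot p\cdot a$, the letter $l$ of $p$ has the root
$\alpha_1+\ldots+\alpha_{k-l}$. So the source of the middle subcrystal has degree
\begin{equation} \label{eq:source}
 |\zero\cdot a|+x_k\alpha_1+x_{k-1}\alpha_2+\ldots+x_2\alpha_{k-1}.
\end{equation}
Hence the source for $x=\xi$ has a smaller degree than every other vertex of the
intersection in $K_\infty$. By Lemma~\ref{lm:c}, it lies in $K(c)$. \hfill$\Box$

%---------------------------------------------------------------
\section{Illustrations} \label{sec:ill}

\subsection{The rule of Danilov, Karzanov and Koshevoy}

Take type $A_n$, $I=\{1,\ldots,n-1\}$ and $J=\{2,\ldots,n\}$. In this subsection
the coordinates are numbered as in~\cite{ABC}:
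\begin{align*}
p&=1(p_{n-1})\cdots(n-1)(p_1), & a&=n(a_1)\cdots1(a_n),\\
q&=n(q_2)\cdots2(q_n), & b&=1(b_n)\cdots n(b_1).
\end{align*}
These are indeed the coordinates of~\cite{ABC}, because in both settings they are
determined, in the same way, by the weights of the sources of the subcrystals.

A carrier is a tuple of weights $(u_1,\ldots,u_n)$ on the word $(1,\ldots,n)$. Its
roots $\alpha_1+\ldots+\alpha_i$ are linearly independent. So $F_j$ moves a unit
from $u_{j-1}$ to $u_j$, and $h_j=u_{j-1}$, $t_j=u_j$. We start from
$v_0=(p_{n-1},\ldots,p_1,a_1)$. Step $e$ has color $j_e=n+1-e$ and uses the weight
$a_{e+1}$. Therefore $\Delta_e=p_e-a_{e+1}$, which is the deviation
in~\cite{ABC}. This step replaces $p_e$ by $a_{e+1}+\Delta_e^-$, and adds
$\Delta_e^+$ to the next entry. Hence $b_e=a_e+\Delta^-_{e-1}+\Delta_e^+$. Also
$t_{j_e}(v_e)=b_e$, so the second relation in~(\ref{eq:main}) reads
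$q_{e+1}-b_e=-\Delta_e$. This is~(\ref{eq:DKK}).

\subsection{An intersection in types $B_4$ and $C_4$}

Let $I=\{1,2,3\}$, $J=\{2,3,4\}$ and $(j_1,\ldots,j_6)=(4,3,2,4,3,4)$. For an
integer $\theta>0$, take
\begin{align*}
a&=4(0)\,3(0)\,2(0)\,1(0)\cdot4(0)\,3(\theta)\,2(0)\,4(0)\,3(3\theta)\,4(0),\\
b&=1(0)\,2(\theta)\,3(0)\,4(0)\,3(\theta)\,2(0)\,1(0).
\end{align*}
The word $b$ gives
$$
(y_1^b,\ldots,y_4^b,y_{\bar4}^b,\ldots,y_{\bar1}^b)
=(0,0,0,\theta,\theta,2\theta,2\theta,2\theta),\qquad
z^b=(2\theta,2\theta,3\theta,\kappa\theta).
$$
For $p\cdot a$, the recursion~(\ref{eq:rec1}),\,(\ref{eq:rec2}) gives $y_2=y_3=0$
and
\begin{gather*}
y_4=y_{\bar4}=z_4/\kappa=\min\{x_3,\,x_2+\theta,\,3\theta\},\qquad
y_{\bar3}=\min\{x_4,\,x_3+\theta,\,x_2+4\theta\},\\
y_{\bar2}=z_2=\min\{x_4,\,x_3+\theta\},\qquad y_{\bar1}=z_1=x_4,\\
z_3=\min\{x_3+x_4,\;x_2+x_3+\theta,\;x_3+3\theta,\;x_2+4\theta\}.
\end{gather*}
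For $0\le x_2\le x_3\le x_4$, system~(\ref{eq:sys}) thus becomes
$$
x_4=2\theta,\qquad\min\{x_3,\,x_2+\theta\}=\theta,\qquad x_2+x_3=2\theta .
$$
The vector $\xi=(0,0,\theta,2\theta)$ violates the last equation. There are
exactly two solutions, $(0,0,2\theta,2\theta)$ and $(0,\theta,\theta,2\theta)$.

Formula~(\ref{eq:source}) holds in these types too. It shows that the degrees of
the two sources differ by $\theta(\alpha_2-\alpha_3)$, so their heights are equal.
By Lemma~\ref{lm:c}, in every $K(c)$ that has subcrystals with the loci $a$ and
$b$, the intersection consists of exactly these two middle subcrystals. Their
highest weights are incomparable, and their positions $(0,2\theta,0)$ and
$(\theta,0,\theta)$ are arbitrarily far apart. So assertion (iv) of
Theorem~\ref{tm:inter} does not extend to types B and C.

\subsection{Two interior colors in type A}

In the setting of Theorem~\ref{tm:inter}, the middle subcrystals of an
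intersection have distinct highest weights, by~(\ref{eq:source}). This fails when
two interior colors are deleted.

\begin{prop} \label{pr:tensor}
Let $1\le i<j\le n$, and let $\nu\in\Zset_+^s$ with $s-1\le\min\{i,\,n+1-j\}$. Put
$I:=N\setminus\{j\}$ and $J:=N\setminus\{i\}$. Then in some $A_n$-crystal, the
intersection of an upper and a lower subcrystal is the Cartesian product of three
crystals: a connected one with colors less than $i$, a connected one with colors
greater than $j$, and the crystal of $S^{\nu_1}V\otimes\cdots\otimes S^{\nu_s}V$
with colors $i+1,\ldots,j-1$. Here $V$ is the standard representation of
$\mathfrak{gl}_{j-i}$.
\end{prop}

\begin{proof}
We use the following form of the RSK correspondence~\cite{DK,vL}. The nonnegative
integer matrices with $n+1$ rows and $s$ columns form a disconnected regular
crystal of type $A_n$. It is the tensor product of the crystals of the columns,
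and an edge of color $l$ moves a unit from row $l$ to row $l+1$. Read row $l$ as a
one-row tableau $P_l$ in the alphabet $1,\ldots,s$. Two matrices are connected by
edges of colors $l,\ldots,l'-1$ if and only if they agree outside the rows
$l,\ldots,l'$ and have the same product $P_l\cdots P_{l'}$ in the plactic monoid.

Let $Q$ be the tableau with $s-1$ rows whose $m$-th row consists of
$(s-m)(\nu_1+\ldots+\nu_s)$ letters $m$. For any word $P$ of content $\nu$, the
word $PQ$ is a Yamanouchi word. So its plactic class depends only on $\nu$. By the
Sch\"utzenberger anti-automorphism, there is also a tableau $Q'$ with $s-1$ rows
such that $Q'P$ depends only on $\nu$.

Split the rows of a matrix into the blocks $[1,i]$, $[i+1,j]$ and $[j+1,n+1]$.
Consider all matrices whose first block has product $Q'$, whose last block has
product $Q$, and whose middle block has column sums $\nu$. Such matrices exist by
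the assumption on $s$. By the choice of $Q'$ and $Q$, they all lie in one upper
subcrystal and in one lower subcrystal. Conversely, the upper subcrystal fixes
the product of the last block, the lower one fixes the product of the first
block, and the total column sums are constant. So these matrices form the whole
intersection, and the three blocks give the three factors.
\end{proof}

For $\nu=(1,1,1)$ and $j-i\ge2$, the crystal of $V^{\otimes3}$ has two components
with the same highest weight. Thus, whenever $i\ge2$ and $i+2\le j\le n-1$, some
intersection contains two middle subcrystals with the same highest weight.

%---------------------------------------------------------------
\begin{thebibliography}{99}

\bibitem{BK} A.~Berenstein and D.~Kazhdan, Geometric and unipotent crystals,
{\sl Geom. Funct. Anal.}, Special Volume, Part I (2000) 188--236.

\bibitem{BZ} A.~Berenstein and A.~Zelevinsky, Tensor product multiplicities,
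canonical bases and totally positive varieties, {\sl Invent. Math.} {\bf 143}
(2001) 77--128; arXiv:math/9912012.

\bibitem{BEW} J.~Boretsky, C.~Eur and L.~Williams, Polyhedral and tropical
geometry of flag positroids, {\sl Algebra Number Theory} {\bf 18} (2024)
1333--1374.

\bibitem{CG} R.~Cuninghame-Green, {\sl Minimax Algebra}, Springer, 1979.

\bibitem{cross} V.I.~Danilov, A.V.~Karzanov and G.A.~Koshevoy, The crossing model
for regular $A_n$-crystals, {\sl J. Algebra} {\bf 320} (2008) 3398--3424.

\bibitem{ABC} V.I.~Danilov, A.V.~Karzanov and G.A.~Koshevoy, On the combinatorial
structure of crystals of types A,\,B,\,C, arXiv:1201.4549 (2012).

\bibitem{Ass} V.I.~Danilov, A.V.~Karzanov and G.A.~Koshevoy, Assembling crystals
of type A, arXiv:1212.5771 (2012).

\bibitem{DK} V.I.~Danilov and G.A.~Koshevoy, Arrays and the combinatorics of Young
tableaux, {\sl Russian Math. Surveys} {\bf 60} (2005) 269--334.

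\bibitem{HK} A.~Henriques and J.~Kamnitzer, The octahedron recurrence and
$\mathfrak{gl}_n$ crystals, {\sl Adv. Math.} {\bf 206} (2006) 211--249.

\bibitem{Kas93} M.~Kashiwara, The crystal base and Littelmann's refined Demazure
character formula, {\sl Duke Math. J.} {\bf 71} (1993) 839--858.

\bibitem{Kas95} M.~Kashiwara, On crystal bases, in: {\sl Representations of
Groups}, CMS Conf. Proc. {\bf 16}, Amer. Math. Soc., 1995, 155--197.

\bibitem{KB} A.N.~Kirillov and A.D.~Berenstein, Groups generated by involutions,
Gelfand--Tsetlin patterns, and combinatorics of Young tableaux, {\sl St.
Petersburg Math. J.} {\bf 7} (1996) 77--127.

\bibitem{vL} M.A.A.~van Leeuwen, Double crystals of binary and integral matrices,
{\sl Electron. J. Combin.} {\bf 13} (2006) R86.

\bibitem{Lus} G.~Lusztig, {\sl Introduction to Quantum Groups}, Birkh\"auser,
1993.

\bibitem{NY} M.~Noumi and Y.~Yamada, Tropical Robinson--Schensted--Knuth
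correspondence and birational Weyl group actions, {\sl Adv. Stud. Pure Math.}
{\bf 40} (2004) 371--442.

\bibitem{Ol} J.A.~Olarte, Positivity for partial tropical flag varieties,
arXiv:2302.10171 (2023).

\bibitem{PRW} C.~Pech, K.~Rietsch and L.~Williams, On Landau--Ginzburg models for
quadrics and flat sections of Dubrovin connections, {\sl Adv. Math.} {\bf 300}
(2016) 275--319.

\bibitem{Sai} Y.~Saito, PBW basis of quantized universal enveloping algebras,
{\sl Publ. Res. Inst. Math. Sci.} {\bf 30} (1994) 209--232.

\end{thebibliography}

\end{document}
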